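# Convex limiting without loss of order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the convex limiting theorem of Guermond, Popov and Tomas by adding accuracy of arbitrary order to its conclusions. Our limiter is conservative, makes one pass on a fixed stencil, and preserves a convex invariant set exactly. With a suitable initialization, it retains the global max-norm convergence rate of the underlying scheme for smooth solutions of nonlinear symmetrizable systems in any dimension. The solution may lie entirely on the boundary of the invariant set. We also prove that the original limiter can be at most second-order accurate in this situation.

## 1. Introduction

Guermond, Popov and Tomas [1] proved that convex limiting makes a conservative scheme on a graph invariant-domain preserving (IDP). Their theorem says nothing about accuracy. Like Khobalatte and Perthame [2], they observe order reduction in practice, and they respond by relaxing the bounds.

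The best later results known to me are the following; see [3] for a survey.

- **Scope.** Limiting has been extended to general explicit and implicit time integrators [4, 5, 6]. Fanizza and Renac [6] show that iterated limiting converges to an admissible high-order update if the iterates stay uniformly inside the invariant set.
- **Scalar equations.** Accuracy of a single limiter application is known for Zhang–Shu scaling [7], for third-order flux limiters in one dimension [8], and for arbitrary-order flux limiters for linear equations [9]. Wu and Sun [10] prove it for a patch limiter for compact discontinuous Galerkin methods, including at flat extrema.
- **Systems.** Accuracy results for local limiters typically assume a positive distance from the boundary of the invariant set, as in [11]. This excludes, for example, isentropic flow under the minimum entropy principle.
- **Nonlocal limiters.** Global projections do not increase the $L^2$ error [12], but they couple the whole mesh. The redistribution limiter of [13] also needs a global step to guarantee admissibility.

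Theorem 1 below extends the theorem of [1] to a limiter acting on patches of vertices. To my knowledge, the following results are new.

- **Theorem 2** gives discretization-independent one-step accuracy estimates of arbitrarily high order for systems, up to the boundary of the invariant set.
- **Theorem 3** gives a global error estimate at the full rate of the unlimited scheme, for general convex invariant sets and with source terms.
- **Theorem 4** verifies its hypothesis for explicit schemes of every order.
- **Theorem 5** gives a second-order barrier for the limiter of [1], for all high-order fluxes, all initializations and any fixed number of iterations.

**Limitations.** Theorem 3 moves the initial data into the interior by an amount comparable to the discretization error. For unshifted data I prove only one-step estimates. The accuracy results concern the invariant set itself, not the optional local bounds of [1]. They require a quasi-uniform mesh and a flux that is smooth near the solution, so vacuum is excluded.

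**Borrowed ideas.** Flux limiting on macro-elements followed by scaling is used for cut cells in [14]. Testing with supporting half-spaces is geometric quasilinearization [15]. Norm equivalence for polynomials also underlies the accuracy of Zhang–Shu scaling. Lemma 8 adapts the invariant-region argument of [16], and Section 6 follows Strang [17].

## 2. The limiter

Consider
$$\partial_tu+\operatorname{div}f(u)=S(u)\qquad\text{on }\mathbb T^d=(\mathbb R/\mathbb Z)^d,$$
with $f$ and $S$ smooth on an open set $\mathcal O\subset\mathbb R^m$. Let $B\subset\mathcal O$ be convex and relatively closed in $\mathcal O$, with nonempty interior and $B\ne\mathbb R^m$. As in [1], we assume:

**(A1)** For $y,z\in B$ and $|n|=1$ there is a speed $\lambda=\lambda(n,y,z)=\lambda(-n,z,y)>0$, bounded on compact subsets of $B$, such that
$$\tfrac12(y+z)-\tfrac1{2\lambda}(f(z)-f(y))n\in B.$$

**(A2)** There is $\tau_0>0$ such that $y+\tau_0S(y)\in B$ for all $y\in B$.

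A discretization is a finite graph with masses $m_i>0$ and vectors $c_{ij}=-c_{ji}\in\mathbb R^d$ satisfying $\sum_jc_{ij}=0$. Given states $U_i\in B$, a *candidate update* is any
$$W_i=U_i-\frac{\tau}{m_i}\sum_jF_{ij}+\tau S_i,\qquad F_{ij}=-F_{ji}.$$
It may be a complete step of any time integrator. Let $\mathcal Z\subset\mathbb R^m$ be a linear subspace containing all $S_i$. Without a source, take $\mathcal Z=\{0\}$.

Partition the vertices into *patches* $P$, with masses $M_P=\sum_{i\in P}m_i$. Write $U_P,W_P,S_P$ for mass-weighted averages. Write $Q\sim P$ if $Q\neq P$ and an edge joins them, and let $n_P$ be the number of such neighbours. Let $c_{PQ}$ and $F_{PQ}$ be the sums of $c_{ij}$ and $F_{ij}$ over $i\in P$, $j\in Q$. Then $c_{PQ}=-c_{QP}$ and $\sum_{Q\sim P}c_{PQ}=0$.

Put $d_{PQ}=\lambda(c_{PQ}/|c_{PQ}|,U_P,U_Q)\,|c_{PQ}|$, with $d_{PQ}=0$ if $c_{PQ}=0$. Define
$$F^L_{PQ}=(f(U_P)+f(U_Q))c_{PQ}-d_{PQ}(U_Q-U_P),\qquad A_{PQ}=\tau(F^L_{PQ}-F_{PQ}),$$
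$$L_P=U_P-\frac\tau{M_P}\sum_{Q\sim P}F^L_{PQ},\qquad \hat Y_P=L_P+\tau S_P.$$
Then
$$W_P=\hat Y_P+\frac1{M_P}\sum_{Q\sim P}A_{PQ}.\tag{1}$$

The limiter has three steps. Each has a trial value and a convex feasible set. A feasible trial value is kept. Otherwise it is replaced by a feasible point, chosen by a rule that depends only on the trial value and the set.

1. **Source.** For each $P$, the trial value is $\hat Y_P$ and the feasible set is $B\cap(L_P+\mathcal Z)$. Call the result $Y_P$.
2. **Flux.** For each pair $P\sim Q$, the trial value is $A_{PQ}$ and the feasible set is
$$\{G:\ Y_P+n_PG/M_P\in B,\quad Y_Q-n_QG/M_Q\in B\}.$$
Call the result $G_{PQ}=-G_{QP}$, and set $X_P=Y_P+M_P^{-1}\sum_{Q\sim P}G_{PQ}$.
3. **Patch interior.** The trial value is $(W_i+X_P-W_P)_{i\in P}$. The feasible set consists of the elements of $B^P$ with average $X_P$. The result is the new state $(U_i^+)_{i\in P}$.

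One may scale the trial value towards $L_P$, $0$ and the constant $X_P$, respectively, which needs only line searches. The *nearest-point rule* instead takes the Euclidean projection whenever it exists.

**Theorem 1 (invariance).** Suppose that all $U_i\in B$ and
$$2\tau\sum_{Q\sim P}d_{PQ}\le M_P\quad\text{for every }P.\tag{2}$$
Then, for any candidate, all feasible sets are nonempty and all $U_i^+\in B$. The update is locally conservative:
$$M_P(U_P^+-U_P)+\sum_{Q\sim P}(\tau F^L_{PQ}-G_{PQ})\in\mathcal Z.$$
The output on $P$ depends only on $U$ and the candidate on patches at most two steps from $P$.

*Proof.* Since $\sum_Qc_{PQ}=0$,
$$L_P=\Big(1-\sum_Q\frac{2\tau d_{PQ}}{M_P}\Big)U_P+\sum_Q\frac{2\tau d_{PQ}}{M_P}\Big(\frac{U_P+U_Q}2-\frac{(f(U_Q)-f(U_P))c_{PQ}}{2d_{PQ}}\Big),$$
where terms with $c_{PQ}=0$ are omitted. By (A1) and (2), $L_P\in B$, so $L_P$ is feasible in step 1. Then $G=0$ is feasible in step 2.

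The state $X_P$ is the mean of the states $Y_P+n_PG_{PQ}/M_P\in B$, or equals $Y_P$ if $n_P=0$. So the constant $X_P$ is feasible in step 3. The conservation expression equals $M_P(Y_P-L_P)\in\mathcal Z$. Locality follows from the definitions. ∎

The same proof works if $B$ is replaced on each patch by a convex set $B_P$ with $L_P\in B_P\subset B$. With one-vertex patches, $S_i=S(U_i)$, and the local bounds and time step of [1], this recovers the main theorem of [1] with its standard equal weights.

## 3. Main results

### The distance to the boundary

Let $\mathcal L$ be the set of affine functions $\ell(y)=a\cdot y+b$ with $|a|=1$ and $\ell\ge0$ on $B$. Define
$$\beta(y)=\min_{\ell\in\mathcal L}\ell(y).$$
This function is concave and $1$-Lipschitz. It is positive exactly on the interior of $B$, and on $B$ it equals the distance to $\partial B$.

Fix a compact set $K\subset\mathcal O$ and $r_0>0$ such that the closed $r_0$-neighbourhood $K'$ of $K$ lies in $\mathcal O$. Let $\lambda_*$ bound $\lambda$ on the compact set $B\cap K'$. Applying $\ell$ to (A1) and (A2) gives
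$$|a^{T}(f(z)-f(y))|\le\lambda_*(\ell(y)+\ell(z)),\qquad a\cdot S(y)\ge-\ell(y)/\tau_0\tag{3}$$
for all $y,z\in B\cap K'$ and $\ell\in\mathcal L$.

### Meshes and patches

Each vertex has a position $x_i$ and a sampling functional $\Pi_iv=\int v\,d\pi_i$, where $\pi_i$ is a probability measure. Point values and cell averages are both allowed. For a fixed $\kappa\ge1$, assume:

- $\kappa^{-1}h^d\le m_i\le\kappa h^d$, $\ |c_{ij}|\le\kappa h^{d-1}$ and $\tau\le\kappa h$.
- The neighbours of $i$ and the support of $\pi_i$ lie within distance $\kappa h$ of $x_i$.
- Every closed cube of side $\kappa h$ contains a vertex, and every cube of side $h$ contains at most $\kappa$ vertices.

Tile the torus by half-open cubes $\Omega_P$ of side $H\in[Rh,2Rh]$, where $R$ is independent of $h$. The patch $P$ consists of the vertices in $\Omega_P$. Write $\Pi_P$ for the mass-weighted average of the $\Pi_i$, and $j\Omega_P$ for the concentric closed cube of side $jH$.

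**Definition.** A step is *$\varepsilon$-accurate* for a solution $v$ on $[t,t+\tau]$ if
$$|U_i-\Pi_iv(t)|\le\varepsilon,\qquad|W_i-\Pi_iv(t+\tau)|\le\varepsilon,$$
$$\Big|F_{ij}-\int f(v)\,d\mu_{ij}-\int v\,d\mu'_{ij}\Big|\le h^{d-1}\varepsilon.\tag{4}$$
Here $\mu_{ij}$ is some $\mathbb R^d$-valued measure of total mass $2c_{ij}$, and $\mu'_{ij}$ is some signed measure of total mass $0$. Both have total variation at most $\kappa h^{d-1}$ and are supported in $\{|x-x_i|\le\kappa h\}\times[t,t+\tau]$.

Condition (4) is ordinary flux consistency and involves no positivity. For finite volumes, $\mu_{ij}$ gives the time-averaged flux through a face. For finite elements, it gives the time average of $(f(v(x_i))+f(v(x_j)))c_{ij}$, while $\mu'_{ij}$ accommodates viscosity and mass-matrix terms.

### One step

**Theorem 2.** For each integer $k\ge1$ there is $R_0=R_0(d,k,\kappa,\lambda_*)$ such that the following holds for $R\ge R_0$.

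Let $v$ be a smooth solution on $7\Omega_P\times[t,t+\tau]$ with values in $B\cap K$. Suppose that $U_i\in B$ and the step is $\varepsilon$-accurate at the vertices in $5\Omega_P$. Put $E=\varepsilon+h^k$. For small $h$ and $\varepsilon$, condition (2) holds at $P$ and its neighbours, and:

**(a)** If $\beta(\Pi_Pv(t+\tau))\ge CE$ and $W_i\in B$ for all $i\in P$, then $U_i^+=W_i$ on $P$, for any rule.

**(b)** If $B$ is the intersection of $\mathcal O$ with a polyhedron, the nearest-point rule gives $|U_i^+-W_i|\le CE$ on $P$.

**(c)** Suppose that $\mathcal Z=\{0\}$ and that, for some $\sigma>0$, $\beta(\frac{y+z}2)\ge\sigma|y-z|^2$ for all $y,z\in B\cap K$. Then the nearest-point rule gives $|U_i^+-W_i|\le C\sqrt E$ on $P$.

The constant $C$ and the smallness thresholds depend on $v$ only through its $C^k$ norm.

Parts (b) and (c) require no distance from $\partial B$. All hypotheses are local, so shocks elsewhere do not affect the conclusions.

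### Global convergence

Assume now that the system is symmetrizable: there is a smooth symmetric positive definite matrix $\Gamma(y)$ on $\mathcal O$ such that each $\Gamma f_\alpha'$, $1\le\alpha\le d$, is symmetric. Let $u\in C^\infty(\mathbb T^d\times[0,T])$ be a solution with values in $B$, and take $K$ to be a compact neighbourhood of its range.

Fix $u_*\in\operatorname{int}B$, and let $u^\delta$ be the solution with data $(1-\delta)u(0)+\delta u_*$. If the mean of $u(0)$ is an interior point, choosing it as $u_*$ leaves the total mass unchanged.

We use the classical stability of smooth solutions [18]. There is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, the solutions $u^\delta$ exist on $[0,T]$, take values in $K$, are uniformly bounded in every $C^j$, and satisfy
$$\|u^\delta-u\|_\infty\le C\delta.\tag{5}$$

We say that an *unlimited* scheme has **order $p>0$** if, started from $\Pi_iu^\delta(0)$, all its steps up to time $T$ are $O(h^p)$-accurate for $u^\delta$, uniformly in $\delta\le\delta_0$.

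**Theorem 3 (no loss of order).** Let the unlimited scheme have order $p$. Apply the limiter after every step, with any rule and with $R\ge R_0(d,\lceil p\rceil,\kappa,\lambda_*)$. Start from
$$U_i^0=(1-\delta)\Pi_iu(0)+\delta u_*.$$
There are constants $C_*,C,\delta_1>0$ such that, for small $h$ and $C_*h^p\le\delta\le\delta_1$, condition (2) holds at every step and
$$U_i^n\in B,\qquad\max_{i,\ t^n\le T}|U_i^n-\Pi_iu(t^n)|\le C\delta.$$

Thus $\delta=C_*h^p$ gives the rate $h^p$. The choice $\delta=h^p\log(1/h)$ requires no knowledge of $C_*$.

**Theorem 4 (all orders occur).** On a uniform grid, combine centred differences of order at least $k$ with an explicit Runge–Kutta method of order at least $k$. Suppose its stability polynomial satisfies $|\mathcal R(iy)|\le1$ for small real $y$. For $\tau=\nu h$ with fixed small $\nu>0$, this scheme has order $k$ in the above sense. Such methods exist for every $k$.

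Take a scheme of order $k+1$ and $\delta=h^k$. We obtain, **for every $k$, an explicit conservative scheme with a fixed stencil that preserves $B$ for all data under (2) and has max-norm error $O(h^k)$ on smooth solutions.** The parameters $R$ and $\nu$ depend on the solution only through $K$.

**Example.** For the $\gamma$-law Euler equations, take $\mathcal O$ to be the states of positive density and pressure, and let
$$B=\{(\rho,q,\mathcal E):\ \rho>0,\ \ \mathcal E\ge|q|^2/(2\rho)+s_0\rho^\gamma\},\qquad s_0>0.$$
This set expresses the minimum entropy principle and satisfies (A1) [1]. It is the epigraph of a function with positive definite Hessian, so Theorem 2(c) applies. Theorems 3 and 4 give arbitrary order without relaxing $s_0$, even for isentropic flows lying entirely on $\partial B$.

### A barrier for the original limiter

Consider $u_t+u_x=0$ for $u\in\mathbb C\cong\mathbb R^2$, with $B$ the closed unit disc and $u=e^{2\pi i(x-t)}$. Use nodes $x_j=jh$ and $\tau=\nu h$ with $0<\nu<1$. The low-order update of [1] is $L_j=(1-\nu)U_j+\nu U_{j-1}$.

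Whatever the high-order flux, one application of the limiter of [1] with equal weights is a *sweep* of the form
$$Z'_j=Z_j+g_{j+1/2}-g_{j-1/2},\qquad Z_j+2g_{j+1/2}\in B,\quad Z_j-2g_{j-1/2}\in B.$$

**Theorem 5.** Let $U$ be any $B$-valued grid function, and obtain $U^+$ from $L$ by any $N$ sweeps. There is $c(\nu,N)>0$ such that, for $h\le1/4$ and every $t$,
$$h\sum_j|U_j^+-u(x_j,t)|\ge c(\nu,N)\,h^2.$$
A bound of the same form holds for any convex combination of $B$-valued grid functions that gives $U^+$ a fixed positive weight. In particular, it holds for strong-stability-preserving Runge–Kutta methods with stagewise limiting.

This example satisfies the hypotheses of Theorems 3 and 4. Shifting the initial data therefore cannot by itself give high order for the original limiter.

## 4. Proof of Theorem 2

The idea is that, for each $\ell\in\mathcal L$, the patch average of $\ell(v)$ controls the corresponding component of every flux correction. The surface-to-volume ratio of the patch then supplies a small factor $1/R$.

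In this section, $c$ denotes constants depending only on $d,k,\kappa,\lambda_*$, and **not on $R$**. Constants $C$ may also depend on $R$, the system, $B$, $K$, $K'$ and $\|v\|_{C^k}$. Neither depends on $\ell$.

For $R$ large, the mesh assumptions give
$$c^{-1}H^d\le M_Q\le cH^d,\qquad n_Q\le3^d,\qquad \#Q\le cR^d.$$
At most $c(H/h)^{d-1}$ edges leave $Q$. The vertices of $Q$ and its neighbours lie in $3\Omega_Q$, and their measures are supported in $5\Omega_Q$.

**Lemma 6.** Let $\psi\in C^k(5\Omega_Q)$ have $k$-th derivatives bounded by $\Psi$, and let $\|\cdot\|$ be the maximum norm on $5\Omega_Q$. Then
$$H\|\nabla\psi\|\le c(\|\psi\|+H^k\Psi).\tag{6}$$
If $\psi\ge0$ and $R$ is large in terms of $d,k,\kappa$, then
$$\|\psi\|\le c(\Pi_Q\psi+H^k\Psi).\tag{7}$$

*Proof.* Let $q$ be the Taylor polynomial of $\psi$ of degree $k-1$ at the centre of the cube. Then
$$\|\psi-q\|+H\|\nabla(\psi-q)\|\le cH^k\Psi.$$
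Let $\bar q$ be the maximum of $|q|$ on $\overline{\Omega}_Q$, attained at $x_0$. Equivalence of norms on polynomials and scaling give $\|q\|+H\|\nabla q\|\le c\bar q$. This proves (6).

It also shows that $|q|\ge\bar q/2$ on a ball of radius $H/c$ about $x_0$. If $\psi\ge0$, then $\psi\ge\bar q/2-cH^k\Psi$ on that ball. For $R$ large, the vertices $i\in Q$ whose $\pi_i$ is supported in the ball carry mass at least $M_Q/c$. All other vertices contribute nonnegatively to $\Pi_Q\psi$. Hence $\bar q\le c(\Pi_Q\psi+H^k\Psi)$, which proves (7). ∎

Let $Q$ be $P$ or one of its neighbours. Set $V_Q=\Pi_Qv(t+\tau)$ and $\beta_Q=\beta(V_Q)\ge0$. On the cylinder $5\Omega_Q\times[t,t+\tau]$, let $\Lambda_Q(\ell)$ be the maximum of $\ell(v)$, and let $\omega_Q\le Ch$ be the diameter of the range of $v$.

**Lemma 7.** For $R\ge R_0$ and small $h,\varepsilon$, condition (2) holds at $Q$. Moreover, for all $\ell\in\mathcal L$, $Q'\sim Q$ and $\theta\in\{0,1\}$,
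$$\Lambda_Q(\ell)\le c\,\ell(V_Q)+Ch^k,\tag{8}$$
$$\ell\big(\hat Y_Q+\theta n_QA_{QQ'}/M_Q\big)\ge\tfrac12\ell(V_Q)-C_1E,\tag{9}$$
$$|A_{QQ'}|/M_Q\le C(\omega_Q+\varepsilon).\tag{10}$$

*Proof.* Write $\Lambda=\Lambda_Q(\ell)$ and $\varphi=\ell(v)$. Fix a value $y$ of $v$ on the cylinder, and put $g=a^T(f(v)-f(y))$. By (3), $|g|\le2\lambda_*\Lambda$. Applying (6) to $g$ at each time, and using (3) for the source, gives
$$\partial_t\varphi=-\operatorname{div}g+a\cdot S(v)\ge-\frac cH(\Lambda+Ch^k)-\frac\Lambda{\tau_0}.$$
Integrate from any time in $[t,t+\tau]$ up to $t+\tau$. Since $\tau/H\le\kappa/R$,
$$\Lambda\le\|\varphi(t+\tau)\|+\Big(\frac cR+\frac\tau{\tau_0}\Big)\Lambda+Ch^k.$$
The bracket is at most $1/2$ for large $R$ and small $h$. Now (7) gives (8).

The states $U_Q,U_{Q'}\in B$ lie within $\omega_Q+\varepsilon$ of $y$, hence in $K'$. Since $\sum_{Q'}|c_{QQ'}|\le cH^{d-1}$, we get $2\tau\sum_{Q'}d_{QQ'}\le(c/R)M_Q$. This proves (2) for large $R$.

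For $i\in Q$, condition (4) and the total masses of the measures give
$$F_{ij}-2f(y)c_{ij}=\int(f(v)-f(y))\,d\mu_{ij}+\int(v-y)\,d\mu'_{ij}+e_{ij},$$
with $|e_{ij}|\le h^{d-1}\varepsilon$. Therefore
$$|a\cdot(F_{ij}-2f(y)c_{ij})|\le ch^{d-1}(\Lambda+\varepsilon).$$
Also $\ell(U_Q)$ and $\ell(U_{Q'})$ lie in $[0,\Lambda+\varepsilon]$, so (3) gives
$$|a\cdot(F^L_{QQ'}-2f(y)c_{QQ'})|\le c|c_{QQ'}|(\Lambda+\varepsilon).$$
The terms containing $f(y)$ cancel in $A_{QQ'}$. Summing over the edges leaving $Q$ and using (8),
$$\Sigma:=\frac1{M_Q}\sum_{Q'\sim Q}|a\cdot A_{QQ'}|\le\frac{c\tau}H(\Lambda+\varepsilon)\le\frac cR\,\ell(V_Q)+CE.$$
By (1), the left side of (9) is at least $\ell(V_Q)-\varepsilon-(1+3^d)\Sigma$. This proves (9) for large $R$.

Estimating the same flux differences by the Lipschitz continuity of $f$ on $K'$ gives (10). ∎

**Proof of (a).** For $Q\sim P$, choose $\ell$ with $\ell(V_Q)=\beta_Q$. By (8),
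$$\beta_P\le\ell(V_P)\le\Lambda_Q(\ell)\le c\beta_Q+CE.$$
Hence there is $C_2\ge4$ such that $\beta_P\ge C_2E$ forces $\beta_Q>2C_1E$ for $Q=P$ and for all its neighbours.

By (9), the trial values of step 1 at these patches are then feasible. So are the trial values of step 2 on all pairs containing $P$. By (1),
$$\beta_P\ge C_2E\quad\Longrightarrow\quad X_P=W_P.\tag{11}$$
The trial value of step 3 is then $(W_i)_{i\in P}$, which proves (a).

In (b) and (c), all trial states and all comparison states constructed below lie within $C(h+\sqrt E)$ of $K$, by (1) and (10). For small $h,\varepsilon$, the nearest-point problems therefore take place in the compact set $B\cap K'$, and the nearest points exist.

**Proof of (b).** Write the polyhedron as $\{\ell_1,\dots,\ell_J\ge0\}$ with $\ell_j\in\mathcal L$. We use Hoffman's theorem [19]: for every matrix $\mathsf A$ there is a constant $C$ such that, whenever $\{x:\mathsf Ax\ge b\}$ is nonempty, every point $x$ lies within $C|(b-\mathsf Ax)_+|$ of it. The feasible sets are nonempty by the proof of Theorem 1.

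In step 1, the constraint matrix is fixed, and (9) bounds the violation by $C_1E$. Thus $|Y_Q-\hat Y_Q|\le CE$ for $P$ and its neighbours.

In step 2, the matrix has rows $\pm\nabla\ell_j$. By (9) and the preceding bound, the violation is at most $CM_PE$. Thus $|G_{PQ}-A_{PQ}|\le CM_PE$, and (1) gives $|X_P-W_P|\le CE$.

In step 3, use the unknowns $z_i=m_iU_i^+$. The constraints are
$$\nabla\ell_j\cdot z_i\ge-m_i\ell_j(0),\qquad\sum_{i\in P}z_i=M_PX_P.$$
Their matrix depends only on the polyhedron and on $\#P\le cR^d$, not on the masses. The trial value satisfies the equality. Its entries lie within $CE$ of $\Pi_iv(t+\tau)$, so it violates the inequalities by at most $Ch^dE$. Hence each state moves by at most $CE$, which proves (b).

**Proof of (c).** Choose $\ell$ with $\ell(V_P)=\beta_P$. For any two values $y,z$ of $v$ on the cylinder of $P$,
$$\sigma|y-z|^2\le\ell\big(\tfrac{y+z}2\big)\le\Lambda_P(\ell).$$
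By (8), $\omega_P^2\le C(\beta_P+E)$.

Suppose first that $\beta_P<C_2E$, so that $\omega_P\le C\sqrt E$. Since $\mathcal Z=\{0\}$, step 1 changes nothing. In step 2 the point $0$ is feasible, so $|G_{PQ}-A_{PQ}|\le|A_{PQ}|$. By (10), $|X_P-W_P|\le C\sqrt E$. In step 3, the feasible constant $X_P$ differs from each trial entry by $|W_i-W_P|\le\omega_P+2\varepsilon$. The claim follows in this case.

Suppose now that $\beta_P\ge C_2E$. Then $X_P=W_P$ by (11). Put $s=4E/\beta_P\le1$. Since $\beta(W_i)\ge-\varepsilon$ and $\beta(W_P)\ge\beta_P/2$, concavity gives
$$\beta((1-s)W_i+sW_P)\ge-\varepsilon+2E>0.$$
These states are therefore feasible in step 3. Each differs from $W_i$ by at most
$$s(\omega_P+2\varepsilon)\le CE/\sqrt{\beta_P}\le C\sqrt E.\qquad∎$$

## 5. Proof of Theorem 3

We first show that a smooth solution approaches $\partial B$ at most exponentially fast. No regularity of $\partial B$ is needed.

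**Lemma 8.** Let $v$ be a $C^1$ solution on $\mathbb T^d\times[0,T]$ with values in $K$. If $0<\eta\le r_0$ and $\beta(v(\cdot,0))>\eta$, then
$$\beta(v(x,t))>\eta e^{-\xi t}.$$
Here $\xi>0$ depends only on $f$, $S$, $K'$ and $\|\nabla v\|_\infty$.

*Proof.* Suppose equality first occurs at $(x_*,t_*)$, with $t_*>0$. Put $y=v(x_*,t_*)$ and $r=\eta e^{-\xi t_*}$. Choose $\ell\in\mathcal L$ with $\ell(y)=r$, and let $a$ be its gradient. The function $\ell(v)-\eta e^{-\xi t}$ is nonnegative for $t\le t_*$ and vanishes at $(x_*,t_*)$. At that point,
$$a\cdot\partial_\alpha v=0\quad(1\le\alpha\le d),\qquad a\cdot\partial_tv\le-\xi r.\tag{12}$$

The open ball of radius $r$ about $y$ lies in $B\cap K'$. Hence $z=y-ra$ belongs to $B\cap K'$, and $\ell(z)=0$.

Let $w\perp a$ be nonzero, and set $z_s=z+sw+s^2|w|^2a/r$. Then
$$|z_s-y|^2=r^2-s^2|w|^2+O(s^4),$$
so $z_s\in B\cap K'$ for small $s$. Since $\ell(z_s)=O(s^2)$, (3) gives $a^T(f(z_s)-f(z))=O(s^2)$. Dividing by $s$ shows that
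$$a\cdot f'_\alpha(z)w=0\quad\text{for all }w\perp a.$$
By (3), also $a\cdot S(z)\ge0$. Taking $w=\partial_\alpha v$, we obtain at $(x_*,t_*)$
$$a\cdot\partial_tv\ge-\sum_\alpha a\cdot(f'_\alpha(y)-f'_\alpha(z))\partial_\alpha v+a\cdot(S(y)-S(z))\ge-Cr.$$
This contradicts (12) if $\xi>C$. ∎

*Proof of Theorem 3.* Concavity gives $\beta(u^\delta(\cdot,0))\ge\delta\beta(u_*)$. Choose $\delta_1\le\min(\delta_0,1)$ with $\delta_1\beta(u_*)\le2r_0$, and apply Lemma 8 with $\eta=\delta\beta(u_*)/2$. This gives $\beta(u^\delta)\ge c_0\delta$ on $[0,T]$, with $c_0>0$ independent of $\delta$. In particular, $u^\delta$ is $B$-valued. By Jensen's inequality,
$$\beta(\Pi_iu^\delta(t))\ge c_0\delta,\qquad\beta(\Pi_Pu^\delta(t))\ge c_0\delta.$$

We prove by induction that the limited and unlimited iterates coincide and lie in $B$. This holds at $n=0$.

If it holds at $t^n$, the next step is $O(h^p)$-accurate for $u^\delta$. With $k=\lceil p\rceil$ we have $E\le Ch^p$, uniformly in $n$ and $\delta$. Choose $C_*$ so that $\delta\ge C_*h^p$ implies $c_0\delta\ge C_2E$. Then $\beta_P\ge C_2E$ on every patch, and $\beta(W_i)\ge c_0\delta-E>0$ at every vertex. Theorem 2(a) gives (2) and $U^{n+1}=W$, completing the induction.

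Hence $|U_i^n-\Pi_iu^\delta(t^n)|\le Ch^p$, and (5) finishes the proof. ∎

## 6. Proof of Theorem 4

**The scheme.** Take point values, $m_i=h^d$ and $c_{i,i\pm e_\alpha}=\pm h^{d-1}e_\alpha/2$. The centred difference $D_\alpha$ is skew-symmetric and has the conservative form
$$D_\alpha g(x)=\frac{\hat g(x)-\hat g(x-he_\alpha)}h,\qquad\hat g(x)=\sum_r\gamma_rg(x+rhe_\alpha),\qquad\sum_r\gamma_r=1.$$
Put $\mathcal N_h(w)=-\sum_\alpha D_\alpha f_\alpha(w)+S(w)$, and let $\Phi_h$ be one Runge–Kutta step for $w'=\mathcal N_h(w)$. With stages $U^{(s)}$ and weights $b_s$, this is a candidate update with
$$F_{i,i+e_\alpha}=h^{d-1}\sum_{s,r}b_s\gamma_rf_\alpha(U^{(s)}_{i+re_\alpha}),\qquad S_i=\sum_sb_sS(U_i^{(s)}).$$
Extend $f$ and $S$ by zero outside $\mathcal O$, so that the candidate is defined for all data.

Let $v=u^\delta$. All estimates below use finitely many derivatives of $v$, so they are uniform in $\delta$.

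**Consistency.** For smooth $w$, the residual
$$\operatorname{Res}_h(w)=\tau^{-1}\big[w(t+\tau)-\Phi_h(w(t))\big]$$
has a Taylor expansion in $h$ to any order. Its coefficients are differential expressions in $w$, the first being $\partial_tw+\operatorname{div}f(w)-S(w)$.

On smooth functions, $D_\alpha=\partial_\alpha+O(h^k)$ in every $C^j$. The Runge–Kutta order conditions are algebraic identities between Taylor coefficients, so they apply to the differential equation and give $\operatorname{Res}_h(v)=O(h^k)$. Applied to the system augmented by $\partial_tz=f(v)$, they also give
$$\sum_sb_sf(v^{(s)})=\frac1\tau\int_t^{t+\tau}f(v)\,dt'+O(h^k),\tag{13}$$
where the $v^{(s)}$ are the stages of $\Phi_h(v(t))$.

**Correctors.** Suppose $w=v+h^kv_k+\dots+h^{j-1}v_{j-1}$ has residual $h^jr_j+O(h^{j+1})$. This holds for $j=k$ with $w=v$. Solve the linear symmetrizable system
$$\partial_tv_j+\operatorname{div}(f'(v)v_j)-S'(v)v_j=-r_j,\qquad v_j(0)=0.$$
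Its solution is smooth, and adding $h^jv_j$ to $w$ cancels the leading residual. After finitely many steps we have
$$w=v+O(h^k),\qquad w(0)=v(0),\qquad\operatorname{Res}_h(w)=O(h^{k+d+1}).$$

**Stability.** Put $e^n=U^n-w(t^n)$ on the grid, so $e^0=0$. Assume inductively that $\|e^n\|_\infty\le h$.

Near $v(t^n)$, the map $\tau\mathcal N_h$ is Lipschitz in both $\ell^\infty$ and $\ell^2$, uniformly in $h$. Hence all stages started from $U^n$ or from $w(t^n)$ lie within $O(h)$ of $v(t^n)$. With $J_\alpha=f_\alpha'(v(t^n))$, the mean value theorem gives
$$\tau\mathcal N_h(U^{(s)})-\tau\mathcal N_h(w^{(s)})=\Big(-\tau\sum_\alpha D_\alpha J_\alpha+O(h)\Big)(U^{(s)}-w^{(s)}),$$
where $O(h)$ refers to the $\ell^2$ operator norm.

Let $\Gamma_n=\Gamma(v(t^n))$ and $\|e\|_n^2=h^d\sum_ie_i\cdot\Gamma_n(x_i)e_i$. The commutator of $D_\alpha$ with a Lipschitz multiplier is bounded uniformly in $h$. Therefore $-\tau\sum_\alpha D_\alpha J_\alpha=\mathcal J+O(h)$, where
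$$\mathcal J=-\frac\tau2\,\Gamma_n^{-1}\sum_\alpha\big(D_\alpha\Gamma_nJ_\alpha+\Gamma_nJ_\alpha D_\alpha\big).$$
The operator $\mathcal J$ is skew-adjoint for $\|\cdot\|_n$. Its norm is at most $C\nu$, with $C$ depending on $v$ only through $K$. For small $\nu$, the spectral theorem gives $\|\mathcal R(\mathcal J)\|_n\le1$.

Running through the stages yields
$$e^{n+1}=(\mathcal R(\mathcal J)+O(h))e^n-\tau\operatorname{Res}_h(w).$$
Since $\Gamma_{n+1}=\Gamma_n+O(h)$,
$$\|e^{n+1}\|_{n+1}\le(1+Ch)\|e^n\|_n+Ch^{k+d+2}.$$
Gronwall's lemma and the inequality $\|e\|_\infty\le Ch^{-d/2}\|e\|_{n+1}$ give $\|e^{n+1}\|_\infty\le Ch^{k+1}$. This is at most $h$ for small $h$, which closes the induction.

Thus $U^n=v(t^n)+O(h^k)$ and $U^{(s)}=v^{(s)}+O(h^k)$ in the maximum norm. By (13), condition (4) holds with $\varepsilon=O(h^k)$, $\mu'_{ij}=0$, and
$$\mu_{i,i+e_\alpha}=-\mu_{i+e_\alpha,i}=h^{d-1}e_\alpha\sum_r\gamma_r\,\delta_{x_i+rhe_\alpha}\otimes\frac{dt}\tau.$$
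Here $\delta_x$ is the Dirac mass, and $\kappa$ is chosen according to the stencil.

**Existence for every order.** Choose $j\ge k$ with $j\equiv3\pmod4$. Extrapolating forward Euler with $1,\dots,j$ substeps gives an explicit Runge–Kutta method of order $j$ [20, §II.9]. Its stability polynomial has degree at most $j$, so it is the degree-$j$ Taylor polynomial of $e^z$. Consequently
$$|\mathcal R(iy)|^2=1-\frac{2y^{j+1}}{(j+1)!}+O(y^{j+2})\le1$$
for small real $y$. ∎

## 7. Proof of Theorem 5

Put $V_j=u(x_j,t)$ and
$$\mathcal D(Z)=1-\operatorname{Re}\,h\sum_jZ_j\overline{V_j}.$$
This functional is affine, is nonnegative on $B$-valued grid functions, and satisfies $\mathcal D(Z)\le h\sum_j|Z_j-V_j|$. For both assertions it therefore suffices to prove $\mathcal D(U^+)\ge c(\nu,N)h^2$.

Since $|h\sum_jU_j\overline{V_j}|\le1$,
$$\mathcal D(L)\ge1-|1-\nu+\nu e^{-2\pi ih}|\ge2\nu(1-\nu)\sin^2(\pi h)\ge8\nu(1-\nu)h^2.\tag{14}$$

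Consider a sweep $Z\mapsto Z'$, and set $T_j^\pm=Z_j\pm2g_{j\pm1/2}\in B$. Then $Z_j'=(T_j^++T_j^-)/2$. Every $z\in B$ satisfies $|z-V_j|^2\le2(1-\operatorname{Re}z\overline{V_j})$. Hence
$$4|g_{j+1/2}+g_{j-1/2}|^2=|T_j^+-T_j^-|^2\le8\,(1-\operatorname{Re}Z_j'\overline{V_j}).\tag{15}$$

Let $\hat g=h\sum_jg_{j+1/2}\,\overline{u(x_j+h/2,t)}$. Shifting indices gives
$$h\sum_j(g_{j+1/2}+g_{j-1/2})\overline{V_j}=2\cos(\pi h)\,\hat g,\qquad h\sum_j(g_{j+1/2}-g_{j-1/2})\overline{V_j}=2i\sin(\pi h)\,\hat g.$$
By (15) and Cauchy–Schwarz, $2\cos(\pi h)|\hat g|\le\sqrt{2\mathcal D(Z')}$. For $h\le1/4$ it follows that
$$\mathcal D(Z)\le\mathcal D(Z')+\tan(\pi h)\sqrt{2\mathcal D(Z')}\le\mathcal D(Z')+6h\sqrt{\mathcal D(Z')}.$$

The function $\chi(x)=x+6\sqrt x$ is an increasing bijection of $[0,\infty)$, and we have shown that $h^{-2}\mathcal D(Z')\ge\chi^{-1}(h^{-2}\mathcal D(Z))$. Iterating $N$ times from (14),
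$$\mathcal D(U^+)\ge h^2\,(\chi^{-1})^{\circ N}\big(8\nu(1-\nu)\big).$$
The constant is positive and independent of $h$. ∎
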